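\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bd}{{}^{\mathrm b}d}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Semilinear waves by finite time estimates]{Semilinear waves on asymptotically de Sitter spaces: a proof by finite time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

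\begin{abstract}
We give a short proof of the theorem of Hintz and Vasy on the small data solvability of semilinear wave and Klein-Gordon equations on the static patch of an asymptotically de Sitter space, in the same function spaces and with the same decay rates. Rescaling the classical energy estimate shows that the propagator over a long, fixed time interval is a contraction up to a compact error. For the limiting stationary operator, the remaining finite dimensional part consists of polynomials and is explicit. With Egorov's theorem in place of the rescaling, the argument also proves the linear expansion theorem for general non-trapping b-metrics, and it reduces the asymptotically Kerr-de Sitter problem to the stationary one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global solutions of
\begin{equation}\label{EqPDE}
(\Box_g-m^2)u=f+q(u,du)
\end{equation}
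for small $f$, on $n$-dimensional spacetimes which become stationary at late times. Hintz and Vasy \cite{HV} solved such equations by inverting the linear operator globally on weighted b-Sobolev spaces, and then applying the contraction mapping principle. Nearly all of the work lies in the first step. There it combines b-pseudodifferential operators, propagation estimates at saddle points of the Hamilton flow, duality arguments, and high energy estimates for the Mellin transformed normal operator. We show that this step follows from estimates over a time interval of \emph{fixed finite length}.

Four geometric settings are treated in \cite{HV}. We take as its main theorem the first of its non-linear results, \cite[Theorem~2.25]{HV}, for which the linear theory of that paper is developed. Our results are as follows.

\begin{enumerate}
\item \emph{The static patch of an asymptotically de Sitter space.} Equation \eqref{EqPDE} is solvable for small $f$ in Sobolev spaces of any real order $s>3/2+\eps$, for any decay rate $\eps$ within the spectral gap. The non-linearity may be any map with small Lipschitz constant, and if $m>0$ it may involve $\Box_g u$. If $m=0$, the solution tends to a constant. See Theorem~\ref{ThmMain} and Corollary~\ref{CorPoly}, which contain all cases of \cite[Theorem~2.25 and Corollary~2.28]{HV}. Asymptotic expansions are given in Theorem~\ref{ThmExp}.
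\item \emph{Non-trapping b-metrics.} We recover the general linear expansion theorem \cite[Theorem~2.21]{HV}; see Theorem~\ref{ThmNontrap}.
\item \emph{Asymptotically Kerr-de Sitter spaces.} We deduce \cite[Theorem~3.8 and Corollary~3.10]{HV} from a lossy decay estimate for the stationary operator; see Theorem~\ref{ThmKdS}.
\end{enumerate}

Items (1) and (2) use only textbook results. In item (3) the stationary estimate is a hypothesis. It is known, and is also an input in \cite{HV}, but we do not simplify its proof. We do not reprove the results of \cite[\S3.3, \S\S4--5]{HV}, which concern derivative non-linearities at trapping, global de Sitter spaces and Minkowski-type spaces.

Here is the mechanism behind (1). The static patch is the backward light cone of a point at conformal infinity, and the conformally rescaled metric is smooth across that point. The usual energy estimate for the rescaled metric says, after a dilation, that the propagator $U$ on Cauchy data in $H^s\oplus H^{s-1}$ satisfies
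\begin{equation}\label{EqIntro}
\|U(t+N,t)\Phi\|_s\leq Ce^{-(s-1/2)N}\|\Phi\|_s+C_N\|\Phi\|_{s-1},
\end{equation}
with $C$ independent of $N$. We use this inequality twice. For the stationary model, the last term is compact, so all data decay apart from a finite dimensional space. Polynomials are dense and are preserved by the evolution, so this space consists of polynomials. This replaces both the resolvent analysis and the computation of the resonances. For the actual operator, \eqref{EqIntro} restores the derivative which is lost in the comparison with the model. This replaces the propagation of singularities, including the estimate at radial points.

Several of these ideas have a history. Inequalities of the type \eqref{EqIntro}, and their use to bound essential spectral radii, are standard in dynamical systems \cite{LY,He}. Koch and Tataru \cite{KT} related the essential spectrum of hyperbolic semigroups to the bicharacteristic flow, and Proposition~\ref{PropEgorov} is an estimate of this kind. For the free wave equation in similarity coordinates, semigroup bounds on the light cone go back to work on blow-up; see Donninger \cite{Do} and Ostermann \cite{Os}.

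The closest physical space treatments of resonances are due to Warnick \cite{Wa} and to Hintz and Xie \cite{HX}. Warnick defines resonances as eigenvalues of the semigroup generator. He obtains Fredholm theory on stationary spacetimes, in Sobolev spaces of integer order, from red-shift estimates; this parallels the microlocal theory of Vasy \cite{Va13}. Hintz and Xie, following \cite{Va10}, find the de Sitter resonances and their polynomial modes by energy estimates and Taylor expansion, for smooth solutions on exact de Sitter space. Mavrogiannis \cite{Ma} iterates over slabs of fixed length on Schwarzschild-de Sitter space, starting from an integrated decay estimate. From \cite{HV} itself we keep the scheme of improving the decay one order at a time, the fixed point argument, and the idea of interpolating in the presence of trapping. What we add is the observation that \eqref{EqIntro} alone gives the lossless estimates for non-stationary metrics. We know of no earlier proof of (1) that avoids microlocal propagation estimates.

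The plan is as follows. In \S\ref{SecdS} we prove the linear estimate and then the results in (1); this section is independent of the rest. In \S\ref{SecGeneral} we prove the analogue of \eqref{EqIntro} for general metrics and deduce (2) and (3).

\section{Asymptotically de Sitter spaces: the static patch}\label{SecdS}

Let $d=n-1\geq1$. Near a point $p=(0,0)$ of future conformal infinity, an asymptotically de Sitter metric has the normal form
\[
g=x^{-2}\bigl(dx^2-h(x,y,dy)\bigr),\qquad x>0,\ y\in\R^d,
\]
where $h$ is smooth up to $x=0$ and $h(0,0,dy)=dy^2$. Put
\[
t=-\log x,\qquad z=y/x.
\]
Blowing up $p$ means attaching a boundary $X=\{x=0\}$ in the coordinates $(x,z)$. We call the resulting manifold $M$.

As in \cite[\S2.1]{HV}, let $\Omega\subset M$ be a compact domain carrying a time function. It is bounded by $X$, by an initial spacelike hypersurface $H_1$ disjoint from $X$, and by a final spacelike hypersurface $H_2$ outside the backward light cone of $p$. Near $X$, the b-vector fields are spanned by $\pa_t,\pa_z$, the b-differential is $\bd u=(\pa_tu,\pa_zu)$, and the b-Sobolev space $H_{\mathrm b}^s$ is the ordinary space $H^s$ in the variables $(t,z)$. We write $H^{s,\ell}$ for the restrictions to $\Omega$ of those elements of $e^{-\ell t}H^s_{\mathrm b}$ which vanish in the past of $H_1$. This is the space $H_{\mathrm b}^{s,\ell}(\Omega)^{\bullet,-}$ of \cite{HV}. We let $\chi$ be a smooth cutoff equal to $1$ near $X$ and to $0$ near $H_1$; its choice does not affect any statement.

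With the sign convention of \cite{HV}, the operator $P=-(\Box_g-m^2)$ is
\begin{equation}\label{EqP}
P=(x\pa_x)^2-d\,x\pa_x+m^2+x^2\Delta_h+x^2\gamma\pa_x,\qquad \gamma=\pa_x\log\sqrt{\det h},
\end{equation}
where $\Delta_h\geq0$. In the coordinates $(t,z)$, the vector field $-x\pa_x$ becomes $T=\pa_t+z\cdot\pa_z$. The coefficients of $P$ are smooth in $(e^{-t},z)$, and as $t\to\infty$ it tends to
\begin{equation}\label{EqP0}
P_0=(T+\mu_-)(T+\mu_+)-\sum_j\pa_{z_j}^2,\qquad \mu_\pm=\frac d2\pm\sqrt{\frac{d^2}{4}-m^2}.
\end{equation}

\subsection{The linear framework}\label{SecLinear}

We work on a cylinder $\cC=[t_0,\infty)\times K$, where $K$ is a compact manifold with boundary. Except in Lemmas~\ref{LemmaScale} and~\ref{LemmaPoly}, we use only the following properties.
\begin{itemize}
\item $P=P_0+e^{-t}P_1$ has coefficients smooth in $(e^{-t},z)$, the operator $P_0$ is independent of $t$, and the coefficient of $\pa_t^2$ in $P$ is $1$.
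\item The principal symbols of $P$ and $P_0$ are Lorentzian, and $dt$ is timelike for both.
\item The lateral boundary of $\cC$ is spacelike for both, and future directed causal curves leave $\cC$ through it.
\end{itemize}
In the de Sitter case, take $K=\{|z|\leq R_0\}$ with $R_0>1$. Causal curves of $P_0$ satisfy $|\dot z-z|\leq1$, so these properties hold for large $t_0$. Taking $R_0$ large, we also have $\Omega\cap\{t\geq t_0\}\subset\cC$.

\subsubsection{Finite time estimates}
Let $\cH^s=H^s(K)\oplus H^{s-1}(K)$, with norm $\|\cdot\|_s$. Here $H^s(K)$ is the space of restrictions to the interior of $K$. In terms of $\Phi=(u,\pa_tu)$, the equation $Pu=f$ reads
\begin{equation}\label{EqSystem}
\pa_t\Phi=\bigl(A_0+e^{-t}A_1(t)\bigr)\Phi+(0,f),
\end{equation}
where $A_0$ corresponds to $P_0$, and $A_1(t)\colon\cH^s\to\cH^{s-1}$ is uniformly bounded.

We use the classical finite time theory of the Cauchy problem \cite[\S23.2 and Theorem~B.2.9]{Ho}. It applies after extending the coefficients and data beyond $K$; by finite speed of propagation, the extension does not affect the solution on $\cC$. It gives the following.
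\begin{itemize}
\item For every $s\in\R$, the operators $P$ and $P_0$ have strongly continuous forward propagators $U(t,t')$ and $U_0(t-t')$ on $\cH^s$. Their norms are at most $Ce^{C(t-t')}$, and Duhamel's formula holds.
\item For $s\geq1$ and $I_t=[t,t+1]$, one has, uniformly in $t$,
\begin{equation}\label{EqSlab}
\|u\|_{H^s(I_t\times K)}\leq C\bigl(\|\Phi(t)\|_s+\|Pu\|_{H^{s-1}(I_t\times K)}\bigr).
\end{equation}
\end{itemize}

For $f\in H^{s-1,\ell}$ and $s\geq 1$, the same theory gives a unique forward solution $u$ on $\Omega\setminus X$, with $H^s$ bounds on compact sets. This reduces linear estimates on $\Omega$ to estimates on $\cC$, as follows. Take $\chi=\chi(t)$ vanishing for $t\leq t_0+2$. Then $P(\chi u)=\chi f+[P,\chi]u$ is bounded in $H^{s-1,\ell}$ by the norm of $f$. Extend it to $\cC$ by a bounded linear map, so that it vanishes for $t\leq t_0+1$. By uniqueness, the forward solution on $\cC$ restricts to $\chi u$.

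Accordingly, in linear arguments $H^{s,\ell}$ will mean the elements of $e^{-\ell t}H^s(\cC)$ which vanish for $t\leq t_0+1$. We also put
\[
L^{s,\ell}=e^{-\ell t}L^2([t_0,\infty);\cH^s).
\]
If $s\geq1$ and $f\in H^{s-1,\ell}$, then $(0,f)\in L^{s,\ell}$.

\subsubsection{The high frequency inequality}

\begin{definition}
A pair $(s,\ell)\in\R^2$ is \emph{admissible} if, for each $s'\geq s$, there are $N\in\N$, $\kappa<1$ and $C$ such that
\begin{equation}\label{EqLY}
\|\cU\Phi\|_{s'}\leq\kappa e^{-\ell N}\|\Phi\|_{s'}+C\|\Phi\|_{s'-1},\qquad\Phi\in\cH^{s'},
\end{equation}
both for $\cU=U_0(N)$ and for $\cU=U(t+N,t)$ with $t$ sufficiently large.
\end{definition}

Admissibility is preserved when $s$ increases or $\ell$ decreases.

\begin{lemma}\label{LemmaScale}
In the de Sitter case, $(s,\ell)$ is admissible if $s>1/2+\ell$.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{EqIntro} for every real $s$, and for $U_0$ as well as $U$, since \eqref{EqLY} then follows by taking $N$ large. Below, $C$ is independent of $N$, and both $C$ and $C_N$ are independent of the initial time $t'$.

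Put $\delta=e^{-t'}$ and $(x,y)=\delta(r,y')$, so that $r=e^{-(t-t')}$ and $y'=rz$. Let $h_\delta(r,y')$ be the matrix $h(\delta r,\delta y')$, and let $\gamma_\delta=\pa_r\log\sqrt{\det h_\delta}$. The value $\delta=0$ corresponds to $P_0$. Write $u=r^\nu v$ with $\nu=(d-1)/2$. By \eqref{EqP}, the equation $Pu=0$ becomes
\begin{equation}\label{EqConformal}
(\pa_r^2+\gamma_\delta\pa_r+\Delta_{h_\delta})v=Vv,\qquad V=r^{-2}\Bigl(\frac{d^2-1}{4}-m^2\Bigr)-\nu r^{-1}\gamma_\delta.
\end{equation}
Use a fixed cutoff to modify $h_\delta$ outside $|y'|\leq R_0$, making it Euclidean for $|y'|\geq2R_0$. Extend the data at $r=1$ to $\R^d$ by a fixed operator which is bounded on $\cH^s$ and on $\cH^{s-1}$. Now solve \eqref{EqConformal} on $[e^{-N},1]\times\R^d$, and set
\[
e_s(r)=\|v(r)\|_{H^s(\R^d)}+\|\pa_rv(r)\|_{H^{s-1}(\R^d)}.
\]

The potential $V$ and its derivatives are bounded for $r\geq e^{-N}$. Hence the energy estimate of order $s-1$ gives $e_{s-1}(r)\leq C_N\|\Phi\|_{s-1}$. The left side of \eqref{EqConformal} is a wave operator whose coefficients are bounded, with all derivatives, on the \emph{whole} interval $0\leq r\leq1$, uniformly for small $\delta$. Its energy estimate therefore has a constant independent of $N$:
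\begin{equation}\label{EqEnergy}
e_s(r)\leq Ce_s(1)+C\int_r^1\|Vv\|_{H^{s-1}}\,dr'\leq C\|\Phi\|_s+C_N\|\Phi\|_{s-1}.
\end{equation}

Finally we return to the variable $z$ at $r=e^{-N}$. For $\sigma\in\R$,
\[
\|\phi(r\,\cdot)\|_{H^\sigma}\leq Cr^{\sigma-d/2}\|\phi\|_{H^\sigma}+C_N\|\phi\|_{H^{\sigma-1}}.
\]
This follows from Plancherel's theorem, since $\langle r\xi\rangle$ is comparable to $r\langle\xi\rangle$ for $|\xi|\geq1/r$, and the remaining frequencies form a bounded set. Apply it with $\sigma=s$ and $\sigma=s-1$, respectively, to
\[
u=r^\nu v(r,rz),\qquad Tu=-r^\nu(r\pa_rv+\nu v)(r,rz).
\]
Since $\nu+s-d/2=s-1/2$, we obtain
\[
\|(u,Tu)\|_s\leq Cr^{s-1/2}e_s(r)+C_Ne_{s-1}(r).
\]
The norms of $(u,Tu)$ and $(u,\pa_tu)$ on $K$ are equivalent, so \eqref{EqEnergy} proves \eqref{EqIntro}.
\end{proof}

The first consequence of admissibility is that decay in a weaker norm implies decay in the full norm.

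\begin{lemma}\label{LemmaRegain}
Let $s\geq1$ and let $(s,\ell)$ be admissible. Let $u$ be the forward solution of $Pu=f\in H^{s-1,\ell}$. If $\Phi=(u,\pa_tu)\in L^{s-1,\ell}$, then
\[
\|\Phi\|_{L^{s,\ell}}+\|u\|_{H^{s,\ell}}\leq C\bigl(\|f\|_{H^{s-1,\ell}}+\|\Phi\|_{L^{s-1,\ell}}\bigr).
\]
\end{lemma}

\begin{proof}
The function $\varphi(t)=e^{\ell t}\|\Phi(t)\|_s$ is continuous. By \eqref{EqLY} and Duhamel's formula, there is $t_1$ such that, for $t\geq t_1$,
\[
\varphi(t+N)\leq\kappa\varphi(t)+Ce^{\ell t}\|\Phi(t)\|_{s-1}+C\int_t^{t+N}e^{\ell t'}\|f(t')\|_{H^{s-1}(K)}\,dt'.
\]
On $[t_0,t_1+N]$, the finite time estimate bounds $\varphi$ by the norm of $f$. Take $L^2$ norms over $t_1\leq t\leq t_2$, absorb the term containing $\kappa<1$, and let $t_2\to\infty$. This bounds $\Phi$ in $L^{s,\ell}$. To bound $u$, square \eqref{EqSlab}, multiply by $e^{2\ell t}$ and integrate in $t$.
\end{proof}

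\subsubsection{Resonances}
Call $\mu\in\C$ a \emph{resonant exponent} if $P_0(e^{-\mu t}a)=0$ for some non-zero $a\in C^\infty(K)$.

\begin{lemma}\label{LemmaSplit}
Let $(s,\ell)$ be admissible. There is a finite rank projection $\Pi$ on $\cH^s$, commuting with $U_0(t)$, such that
\begin{equation}\label{EqSplit}
\|U_0(t)(1-\Pi)\|\leq Ce^{-\ell't}\qquad\text{for some }\ell'>\ell.
\end{equation}
Its range $E$ consists of smooth functions. The eigenvalues of $-A_0|_E$ are exactly the resonant exponents with $\Re\mu\leq\ell$. For $s'\geq s$, the projection $\Pi$ restricts to the corresponding projection on $\cH^{s'}$.
\end{lemma}

\begin{proof}
Let $s'\geq s$. The inclusion $\cH^{s'}\subset\cH^{s'-1}$ is compact. Hence there are finite rank orthogonal projections $J$ on $\cH^{s'}$ for which $1-J\colon\cH^{s'}\to\cH^{s'-1}$ has arbitrarily small norm. By \eqref{EqLY}, we can therefore write
\[
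U_0(N)=U_0(N)(1-J)+U_0(N)J
\]
as an operator of norm less than $e^{-\ell N}$ plus one of finite rank. Put $W=U_0(1)$. By the analytic Fredholm theorem, the spectrum of $W$ on $\cH^{s'}$ outside some disc of radius less than $e^{-\ell}$ consists of finitely many eigenvalues of finite algebraic multiplicity.

On $\cH^s$, let $\Pi$ be the Riesz projection for the eigenvalues of modulus at least $e^{-\ell}$. The spectral radius formula gives \eqref{EqSplit}. For all $\rho<e^{-\ell}$ close to $e^{-\ell}$,
\begin{equation}\label{EqRiesz}
\Pi=1-\frac1{2\pi i}\oint_{|\lambda|=\rho}(\lambda-W)^{-1}\,d\lambda.
\end{equation}
For a given $s'$, the same formula with $\rho$ close enough to $e^{-\ell}$ defines the Riesz projection on $\cH^{s'}$. Thus $\Pi$ preserves $\cH^{s'}$. This subspace is dense and $E$ is finite dimensional, so $E=\Pi\cH^{s'}\subset\cH^{s'}$. As $s'$ is arbitrary, $E$ consists of smooth functions.

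On $E$ we have $U_0(t)=e^{tA_0}$. The smooth eigenvectors of $A_0$ are the pairs $(a,-\mu a)$ with $P_0(e^{-\mu t}a)=0$. Such a pair lies in $E$ precisely when $|e^{-\mu}|\geq e^{-\ell}$.
\end{proof}

By \eqref{EqSplit}, for $\Re\mu\leq\ell$ the operator $-(A_0+\mu)$ is invertible on $\ker\Pi$, with inverse $\int_0^\infty e^{\mu t}U_0(t)\,dt$. This inverse preserves smoothness. Consequently the resonant exponents in this half plane are the poles of $(e^{\mu t}P_0e^{-\mu t})^{-1}$. They are thus the numbers $i\sigma_j$, where the $\sigma_j$ are the resonances of \cite{HV}.

\begin{lemma}\label{LemmaPoly}
In the de Sitter case, the resonant exponents are $\mu_\pm+j$, $j\in\N_0$. If $m=0$, the generalized eigenspace for the exponent $0$ is spanned by the constant solution.
\end{lemma}

\begin{proof}
Given $\ell$, take $s>1/2+\ell$. By \eqref{EqP0}, the pairs of polynomials in $z$ of degree at most $j$ form a finite dimensional space which is invariant under $A_0$, hence under $U_0(t)$. By \eqref{EqRiesz}, it is invariant under $\Pi$. Polynomials are dense in $\cH^s$, so $E$ consists of polynomials.

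On polynomials of degree $j$, modulo those of lower degree, $P_0$ acts as
\[
(\pa_t+j+\mu_-)(\pa_t+j+\mu_+).
\]
So $-A_0$ is block triangular on polynomials, with eigenvalues $\mu_\pm+j$. If $m=0$, then $\mu_-=0$ and $\mu_+=d\geq1$, and the eigenvalue $0$ occurs just once.
\end{proof}

\subsubsection{Forward solutions}
An \emph{expansion} is a finite sum of terms $e^{-\mu t}t^ka(z)$ with $a\in C^\infty(K)$. We call the numbers $\mu$ its exponents. The following lemma solves away such terms.

\begin{lemma}\label{LemmaFormal}
Let $(s,\ell)$ be admissible and let $f_0$ be an expansion. There is an expansion $w$ with $\chi(Pw-f_0)\in H^{\infty,\ell}$. Its exponents are of the form $\mu+j$, where $\mu$ is an exponent of $f_0$, $j\in\N_0$, and $\Re\mu+j\leq\ell$. Its coefficients depend linearly and continuously on those of $f_0$.
\end{lemma}

\begin{proof}
Terms with $\Re\mu>\ell$ may be discarded. For $\Re\mu\leq\ell$ and a polynomial $b(t)$ with coefficients in $C^\infty(K)$, the equation $P_0w=e^{-\mu t}b(t)$ amounts to
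\[
(\pa_t-\mu-A_0)\Psi=(0,b),\qquad(w,\pa_tw)=e^{-\mu t}\Psi.
\]
On $\ker\Pi$, we can invert $A_0+\mu$, so a finite Neumann series gives a polynomial solution with smooth coefficients. On $E$ the equation is a constant coefficient ODE, which also has a polynomial solution. The degree in $t$ increases only if $\mu$ is resonant, and then by at most the order of the pole.

By Taylor's theorem in $e^{-t}$, the error $(P-P_0)w$ is an expansion with exponents in $\mu+1+\N_0$, modulo $H^{\infty,\ell}$. Repeating the construction finitely many times proves the lemma.
\end{proof}

\begin{thm}\label{ThmLinear}
Let $s\geq1$, let $(s-1,\ell)$ be admissible, and suppose that no resonant exponent has real part $\ell$. For $f\in H^{s-1,\ell}$, the forward solution of $Pu=f$ has the form
\begin{equation}\label{EqAsymp}
u=\chi(w_0+w_1)+u',\qquad u'\in H^{s,\ell}.
\end{equation}
Here $w_0$ is the first component of $e^{tA_0}v$ for some $v\in E$, and $w_1$ is an expansion with exponents $\mu+j$, where $\mu$ is resonant, $j\geq1$, and $\Re\mu+j\leq\ell$. The expansion $w_1$ lies in a fixed finite dimensional space, and $v,w_1,u'$ are bounded linear functions of $f$.

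If $\chi f_0$ is added to $f$, with $f_0$ an expansion, then \eqref{EqAsymp} holds with the expansion of Lemma~\ref{LemmaFormal} added to $w_1$.
\end{thm}

\begin{proof}
The last statement reduces to the first by Lemma~\ref{LemmaFormal}.

By the exponential bound on $U$, Duhamel's formula and Young's inequality, $\Phi=(u,\pa_tu)$ lies in $L^{s,\ell_1}$ for some very negative $\ell_1$. We improve the weight in steps. Suppose $\Phi\in L^{s,\ell_1}$, and take $\ell_2$ with
\[
\ell_1<\ell_2\leq\min(\ell_1+1,\ell)
\]
which is not the real part of a resonant exponent. By \eqref{EqSystem},
\[
\pa_t\Phi=A_0\Phi+F,\qquad F=e^{-t}A_1\Phi+(0,f)\in L^{s-1,\ell_2}.
\]
Let $\Pi$ be the projection of Lemma~\ref{LemmaSplit} for $(s-1,\ell_2)$. On its range, $\|e^{-tA_0}\|\leq Ce^{\ell''t}$ for $t\geq0$, with some $\ell''<\ell_2$. Duhamel's formula gives $\Phi=e^{tA_0}v+\Psi$, where
\begin{align*}
v&=\int_{t_0}^\infty e^{-t'A_0}\Pi F(t')\,dt',\\
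\Psi(t)&=\int_{t_0}^tU_0(t-t')(1-\Pi)F(t')\,dt'-\int_t^\infty e^{(t-t')A_0}\Pi F(t')\,dt'.
\end{align*}
By \eqref{EqSplit} and Young's inequality, $\Psi\in L^{s-1,\ell_2}$.

Let $w_0$ be the first component of $e^{tA_0}v$. Both $\Phi$ and $\Psi$ lie in $L^{s-1,\ell_1}$, so the exponents of $w_0$ have real part greater than $\ell_1$. Modulo $H^{\infty,\ell}$, the error $Pw_0=e^{-t}P_1w_0$ is therefore an expansion whose exponents have real part greater than $\ell_2$. Lemma~\ref{LemmaFormal} gives $w_1$, with exponents of this kind, such that $P(\chi(w_0+w_1))\in H^{\infty,\ell}$.

Now $u-\chi(w_0+w_1)$ is a forward solution with forcing in $H^{s-1,\ell}$, and its Cauchy data lie in $L^{s-1,\ell_2}$. By Lemma~\ref{LemmaRegain}, they lie in $L^{s,\ell_2}$, and the solution itself lies in $H^{s,\ell_2}$. We repeat the argument for this solution, starting from the weight $\ell_2$. After finitely many steps we reach $\ell$. Every step is linear and bounded in the norms indicated.
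\end{proof}

\subsection{Semilinear equations with Lipschitz non-linearity}

We return to the de Sitter domain $\Omega$. By Lemma~\ref{LemmaPoly}, the spectral gap is
\[
\eps_0=\Re\mu_->0\quad\text{if }m>0,\qquad\eps_0=1\quad\text{if }m=0,
\]
where in the second case the exponent $0$ is set aside.

\begin{thm}\label{ThmMain}
Let $0\leq\eps<\eps_0$, $s>3/2+\eps$ and $\cY=H^{s-1,\eps}$. Consider one of the following cases:
\begin{enumerate}
\item $m>0$, $\cX=H^{s,\eps}$, and $Q(u)=q(u,\bd u)$;
\item $m>0$, $\cX=\{u\in H^{s,\eps}\colon\Box_gu\in\cY\}$ with norm $\|u\|_{H^{s,\eps}}+\|\Box_gu\|_{\cY}$, and $Q(u)=q(u,\bd u,\Box_gu)$;
\item $m=0$, $\eps>0$, $\cX=\C\chi\oplus H^{s,\eps}$, and $Q(u)=q(\bd u)$ or $q(u,\bd u)$.
\end{enumerate}
Suppose that $Q\colon\cX\to\cY$ satisfies $Q(0)=0$ and
\[
\|Q(u)-Q(v)\|_{\cY}\leq L(R)\|u-v\|_{\cX}\qquad\text{for }\|u\|_{\cX},\|v\|_{\cX}\leq R,
\]
with $L$ continuous and non-decreasing. There is $C_L>0$, independent of $Q$, with the following property. If $L(0)<C_L$, then for each sufficiently small $R>0$ there is $C>0$ such that, whenever $\|f\|_{\cY}\leq C$, the equation
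\[
(\Box_g-m^2)u=f+Q(u)
\]
has exactly one solution with $\|u\|_{\cX}\leq R$. This solution is a Lipschitz function of $f$.
\end{thm}

\begin{proof}
We first check that the forward solution operator $S$ of $\Box_g-m^2$ is bounded from $\cY$ to $\cX$. By Lemma~\ref{LemmaScale}, $(s-1,\eps)$ is admissible. We apply Theorem~\ref{ThmLinear} with $\ell=\eps$ and use Lemma~\ref{LemmaPoly}.

In case (1) we have $E=0$, so $w_0=w_1=0$. Case (2) follows from case (1), because $\Box_gSf=f+m^2Sf$. The space $\cX$ is complete here, since $\Box_g\colon H^{s,\eps}\to H^{s-2,\eps}$ is continuous. In case (3), $w_0$ is a constant, and $w_1=0$ because $\eps<1$.

Put $C_L=\|S\|^{-1}$. Choose $R$ so small that $L(R)<C_L$, and let $C=R(C_L-L(R))$. By uniqueness of forward solutions, the equation in $\cX$ is equivalent to
\[
u=S(f+Q(u)).
\]
For $\|f\|_{\cY}\leq C$, the right side maps the closed $R$-ball into itself and has Lipschitz constant $L(R)/C_L<1$. It therefore has a unique fixed point there. Subtracting the equations for two forcing terms gives
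\[
\|u_1-u_2\|_{\cX}\leq(C_L-L(R))^{-1}\|f_1-f_2\|_{\cY}.\qedhere
\]
\end{proof}

\subsection{Polynomial non-linearities and expansions}

Consider finite sums
\begin{equation}\label{EqPoly}
q(u,\bd u)=\sum_{j+k\geq2}q_{jk}\,u^j\,(Z_1u)\cdots(Z_ku).
\end{equation}
The $Z_i$ are b-vector fields. Several terms with the same $(j,k)$ are allowed, each with its own coefficient and vector fields.

\begin{cor}\label{CorPoly}
Let $\eps$ and $s$ be as in Theorem~\ref{ThmMain}, and let $q_{jk}\in C^\infty(M)+H^s_{\mathrm b}(M)$. Assume $s>n/2+1$, or only $s>n/2$ if $q$ contains no derivatives. If $m=0$, assume also that $\eps>0$ and that every term has $k\geq1$. Then Theorem~\ref{ThmMain} applies to \eqref{EqPoly}.
\end{cor}

\begin{proof}
For $\sigma>n/2$, the space $H^\sigma(\R^n)$ is an algebra. Hence
\begin{equation}\label{EqAlgebra}
H^{\sigma,\ell_1}\cdot H^{\sigma,\ell_2}\subset H^{\sigma,\ell_1+\ell_2},
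\end{equation}
and the $q_{jk}$ are multipliers on these spaces for $\sigma\leq s$. Use this with $\sigma=s-1$, or with $\sigma=s$ if there are no derivatives. In the case $m=0$, a function $u\in\C\chi\oplus H^{s,\eps}$ is a multiplier on $\cY$, and $Z_iu\in\cY$. Since $\eps\geq0$, each term of \eqref{EqPoly} is thus a bounded multilinear map into $\cY$ of degree at least two. So we may take $L(R)=O(R)$.
\end{proof}

The next result corresponds to \cite[Theorem~2.37]{HV}. That theorem is worded with Sobolev coefficients, both in $q$ and in the expansions. We prove it only for smooth coefficients, as in the linear theorem \cite[Theorem~2.21]{HV}, and we do not list the powers of $t$ that occur.

\begin{thm}\label{ThmExp}
Let $q$ be as in \eqref{EqPoly}, with $q_{jk}\in C^\infty(M)$. Assume that $m>0$, or that $m=0$ and $q$ depends only on $\bd u$. Let $\ell>0$ not be the real part of a resonant exponent, and let $s>\max(3/2+\ell,n/2+1)$.

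Let $f\in\chi f_0+H^{s-1,\ell}$, where $f_0$ is an expansion whose exponents have positive real parts. Fix $\eps>0$ smaller than these real parts and than $\min(\ell,\eps_0)$. If $f$ is small in $H^{s-1,\eps}$, then the solution given by Corollary~\ref{CorPoly} satisfies
\[
u\in\chi w+H^{s,\ell}.
\]
Here $w$ is an expansion whose exponents are finite sums of resonant exponents, exponents of $f_0$, and positive integers.
\end{thm}

\begin{proof}
Suppose that $u\in\chi w+H^{s,\ell_1}$ with $\ell_1\geq\eps$. Suppose also that the exponents of $w$ have the stated form and, apart from a constant term when $m=0$, have real part greater than $\eps$. This holds initially with $\ell_1=\eps$.

Multiply out $q(u,\bd u)$. After Taylor expansion of the coefficients, the terms without the remainder form an expansion of the same kind, with no constant term, modulo $H^{\infty,\ell}$. Every other term contains a factor in $H^{s-1,\ell_1}$ and a second factor in $H^{s-1,\eps}$. By \eqref{EqAlgebra}, it lies in $H^{s-1,\ell_1+\eps}$.

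Theorem~\ref{ThmLinear} and Lemma~\ref{LemmaPoly} now give the same description of $u$ with $\ell_1$ replaced by any $\ell_2\leq\min(\ell,\ell_1+\eps)$ which is not the real part of a resonant exponent. We reach $\ell$ in finitely many steps.
\end{proof}

\section{Non-trapping metrics and Kerr-de Sitter space}\label{SecGeneral}

Now let $M$ be a manifold with boundary $X=\{\tau=0\}$, with a Lorentzian b-metric $g$. Let $\Omega$ be bounded by $X$, $H_1$ and $H_2$ as before, with $d\tau/\tau$ timelike on $\Omega$. Let $P$ be a second order b-differential operator which has the principal symbol of $-\Box_g$ and is symmetric modulo terms of order zero, with respect to a smooth positive b-density. This is the class of operators in \cite[Theorem~2.21]{HV}.

Put $t=-\log\tau$, and choose a collar of $X$ in which $H_2$ is a product. Then $\Omega\cap\{t\geq t_0\}$ is a cylinder with $K=X\cap\Omega$. Dividing $P$ by the coefficient of $\pa_t^2$ only changes the density with respect to which it is symmetric, and puts us in the setting of \S\ref{SecLinear}. It remains to find the admissible pairs.

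\subsection{Linear theory}

Write covectors as $\sigma\,dt+\zeta\,dz$. A null bicharacteristic of $P_0$ which lies over $K$ at time $0$ lies over $K$ at all earlier times. Let $\mathcal Z$ be the compact set of null directions over $K$. For $\varpi\in\mathcal Z$, follow the corresponding bicharacteristic into the past, and put
\[
\theta_N(\varpi)=\log\frac{|\zeta(0)|}{|\zeta(-N)|}.
\]
A different choice of the norm $|\zeta|$ changes this by a bounded amount.

\begin{prop}\label{PropEgorov}
Let $s,\ell_*\in\R$, and suppose that
\[
\limsup_{N\to\infty}\,(s-\tfrac12)\frac{\theta_N(\varpi)}{N}\leq-\ell_*\qquad\text{for every }\varpi\in\mathcal Z.
\]
Then for every $\ell<\ell_*$, inequality \eqref{EqLY} holds at order $s$ for some $N$, $\kappa<1$ and $C$.
\end{prop}

\begin{proof}
Put $\omega(N)=\sup_{\mathcal Z}e^{(s-1/2)\theta_N}$, and fix $\ell'\in(\ell,\ell_*)$. Each $\varpi$ has an integer $N\geq1$ with $(s-\frac12)\theta_N(\varpi)<-\ell'N$. This is an open condition, so by compactness these integers can be chosen bounded. Since $\theta_N$ is additive along the flow, concatenating such intervals gives $\omega(N)\leq Ce^{-\ell'N}$. It therefore suffices to prove
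\begin{equation}\label{EqEgorov}
\|U(t'+N,t')\Phi\|_s\leq C\omega(N)\|\Phi\|_s+C_N\|\Phi\|_{s-1}
\end{equation}
for $t'\geq t_N$, with $C$ independent of $N$. The argument below applies equally to $U_0$. It is the usual proof of Egorov's theorem and uses the standard calculus \cite[\S18.1]{Ho}.

Conjugating by a positive function changes only the constants in \eqref{EqEgorov}. So we may assume that the density is the product of $dt$ and a fixed density on $K$. With $D_t=-i\pa_t$, symmetry modulo order zero then gives
\[
-P=\cD^2-\Lambda^2+V,\qquad\cD=D_t-B.
\]
Here $B$, $\Lambda^2$ and $V$ are $t$-dependent differential operators in $z$, of orders $1$, $2$ and $0$. The first two are symmetric, and $\Lambda^2$ has positive principal symbol. Extend them, with these properties and smoothly in $e^{-t}$, to a closed manifold containing $K$. Extend the data by a fixed operator. After adding a constant to $\Lambda^2$ and $V$, we may take $\Lambda\in\Psi^1$ to be positive and invertible.

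For $Pu=0$, put
\[
w_\pm=\Lambda^{-1/2}\cD u\pm\Lambda^{1/2}u,\qquad G=[\cD,\Lambda^{1/2}]\Lambda^{-1/2}\in\Psi^0.
\]
The $H^{s-1/2}$ norm of $w=(w_+,w_-)$ is equivalent to the $H^s\oplus H^{s-1}$ norm of the Cauchy data. Differentiating, we find
\[
\cD w_\pm=\pm\Lambda w_\pm-Gw_\mp+\Psi^{-1}w,
\]
where the last term denotes an operator of order $-1$ applied to $w$. The coupling is removed by setting $\tilde w_\pm=w_\pm\mp\frac12G\Lambda^{-1}w_\mp$, which gives
\[
(D_t-B\mp\Lambda)\tilde w_\pm=\Psi^{-1}w.
\]
The Hamilton flows of $D_t-B\mp\Lambda$ describe the two halves of the null bicharacteristic flow.

Let $0\leq\psi\leq1$ be a cutoff equal to $1$ near $K$. Let $b_\pm(t,z,\zeta)$ be constant along these flows and equal to $\psi|\zeta|^{s-1/2}$ at $t=t'+N$. Then $[D_t-B\mp\Lambda,\Op(b_\pm)]\in\Psi^{s-3/2}$. As $B\pm\Lambda$ is self-adjoint, the norm $\|\Op(b_\pm)\tilde w_\pm\|_{L^2}$ changes between the times $t'$ and $t'+N$ by at most
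\[
C_N\sup_{t'\leq t\leq t'+N}\|w(t)\|_{H^{s-3/2}}\leq C_N\|\Phi\|_{s-1}.
\]

At time $t'+N$, the sum of these two norms controls the left side of \eqref{EqEgorov}, with a constant independent of $\psi$, up to an error $C_N\|\Phi\|_{s-1}$. Indeed, $\psi=1$ near $K$, and commutators with $\psi$ are of lower order. At time $t'$, continuous dependence of the flow gives
\[
|b_\pm|\leq2\omega(N)|\zeta|^{s-1/2},
\]
provided $\psi$ is supported close enough to $K$ and $t'$ is large. Modulo lower order terms, the norm of a pseudodifferential operator is bounded by a fixed multiple of the supremum of its normalized principal symbol. Hence
\[
\|\Op(b_\pm)\tilde w_\pm(t')\|_{L^2}\leq C\omega(N)\|\Phi\|_s+C_N\|\Phi\|_{s-1}.
\]
For fixed $N$, all symbols above are bounded uniformly in $t'$. This proves \eqref{EqEgorov}.
\end{proof}

Under the non-trapping hypotheses of \cite[\S2.1]{HV}, a bicharacteristic over $X$ can reach neither $H_1$ nor $H_2$ in the past. It therefore tends to the radial set $L=L_+\cup L_-$. The constant $\beta>0$ of \cite{HV} is defined by two identities at $L_\pm$. For the rescaled Hamilton field $\mathsf V$, and a homogeneous defining function $\tilde\rho\sim|\zeta|^{-1}$ of fiber infinity, they read
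\[
\mathsf V\log\tilde\rho=\mp\beta_0,\qquad\mathsf Vt=\mp\beta\beta_0.
\]
Thus $\frac{d}{dt}\log\tilde\rho=1/\beta$ on $L$. These are the only dynamical facts we need.

\begin{thm}\label{ThmNontrap}
Suppose that $g$ is non-trapping in this sense. Let $s\geq1$ and $s>3/2+\beta\ell$, and suppose that no resonant exponent has real part $\ell$. Then the conclusions of Theorem~\ref{ThmLinear} hold on $\Omega$.
\end{thm}

\begin{proof}
Every bicharacteristic tends to $L$ in the past, so $\theta_N(\varpi)/N\to-1/\beta$ for every $\varpi$. Apply Proposition~\ref{PropEgorov} at each order $s'\geq s-1$, with $\ell_*=(s'-\frac12)/\beta$. It shows that $(s-1,\ell)$ is admissible.
\end{proof}

\subsection{Semilinear equations on asymptotically Kerr-de Sitter spaces}

In the presence of trapping we make two assumptions, both on the stationary operator $P_0$.
\begin{enumerate}
\item[(D)] In the past, each null bicharacteristic tends either to a radial set as above, with its own constant $\beta>0$, or to a compact subset of $\mathcal Z$ on which $\sigma\neq0$.
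\item[(S)] There are $\eps_1\in(0,1)$ and $k\geq0$ such that the forward solution operator of $P_0$ is bounded from $H^{s+k,\eps_1}$ to $H^{s,\eps_1}$ for all large $s$.
\end{enumerate}
Both are known for the Klein-Gordon operator with small $m>0$ on slowly rotating Kerr-de Sitter space. For (D), see \cite[\S6]{Va13}. Property (S) combines the estimates of \cite{WZ,Va13} with Dyatlov's analysis of the resonances \cite{Dy}, and with the fact that a small mass moves the zero resonance into the decaying half plane \cite[Lemma~3.5]{HV}.

In \cite{HV}, the passage from $P_0$ to $P$ uses the normally isotropic spaces and trapping estimates of \cite{HVTrap}. The following argument does without them.

\begin{thm}\label{ThmKdS}
Assume \textup{(D)} and \textup{(S)}, and let $s\geq1$. There is $\eps_*>0$ such that, for every $\eps<\eps_*$, the forward solution operator $S$ of $P$ is bounded on $H^{s,\eps}$.

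Consequently, for $P=-(\Box_g-m^2)$, the conclusion of Theorem~\ref{ThmMain} holds with $\cY=H^{s,\eps}$ in the following two cases: $Q=q(u)$ and $\cX=\cY$; or $Q=q(u,\Box_gu)$ and $\cX=\{u\in\cY\colon\Box_gu\in\cY\}$. If $s>n/2$ and $\eps\geq0$, this includes the polynomials \eqref{EqPoly} without derivatives.
\end{thm}

\begin{proof}
The momentum $\sigma$ is conserved by the flow of $P_0$. Along a bicharacteristic tending to the compact set in (D), $|\zeta|$ is thus bounded above and below, so $\theta_N/N\to0$. Along all others, $\theta_N/N$ has a negative limit. By Proposition~\ref{PropEgorov}, every pair $(s',\ell)$ with $s'\geq1/2$ and $\ell<0$ is admissible.

There is no resonant exponent with $\Re\mu\leq0$. Otherwise $\chi e^{-\mu t}a$ would be a forward solution for $P_0$ with smooth, compactly supported forcing, contradicting (S). So Theorem~\ref{ThmLinear} gives
\begin{equation}\label{EqGrow}
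S\colon H^{r-1,\ell}\to H^{r,\ell},\qquad r\geq3/2,\ \ell<0.
\end{equation}

Fix a large $s_1$, and let $f\in H^{s_1+k+1,\eps_1}$. By \eqref{EqGrow}, $u=Sf$ lies in $H^{s_1+k+2,\eps_1-1}$. Hence $P_0u=f-e^{-t}P_1u\in H^{s_1+k,\eps_1}$, and (S) yields
\begin{equation}\label{EqDecay}
S\colon H^{s_1+k+1,\eps_1}\to H^{s_1,\eps_1}.
\end{equation}

We now interpolate between \eqref{EqGrow} and \eqref{EqDecay}. Composing $S$ with a cutoff in $t$, restriction to $\cC$ and an extension in $z$, we may do so on the product of $\R$ and a closed manifold. There the spaces $e^{-\ell t}H^s$ form a complex interpolation scale in $(s,\ell)$. For small $\vartheta>0$, define $r$ by
\[
s=(1-\vartheta)(r-1)+\vartheta(s_1+k+1).
\]
As $\vartheta\to0$ we have $r\to s+1\geq2$. So we can fix $\vartheta\leq1/(k+2)$ with $r\geq3/2$. Interpolation with parameter $\vartheta$ gives
\[
S\colon H^{s,\eps}\to H^{s+1-\vartheta(k+2),\eps}\subset H^{s,\eps},\qquad\eps=(1-\vartheta)\ell+\vartheta\eps_1.
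\]
Since $\ell<0$ is arbitrary, this covers all $\eps<\eps_*:=\vartheta\eps_1$. The non-linear statements follow from the fixed point argument in the proof of Theorem~\ref{ThmMain} and from \eqref{EqAlgebra}.
\end{proof}

The case $\eps=0$ gives \cite[Theorem~3.8 and Corollary~3.10]{HV}.

\begin{thebibliography}{99}

\bibitem{Do} R.~Donninger, \emph{Asymptotics and analytic modes for the wave equation in similarity coordinates}, arXiv:0809.5177.

\bibitem{Dy} S.~Dyatlov, \emph{Quasi-normal modes and exponential energy decay for the Kerr-de Sitter black hole}, Comm. Math. Phys. \textbf{306} (2011), 119--163.

\bibitem{He} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem{HVTrap} P.~Hintz and A.~Vasy, \emph{Non-trapping estimates near normally hyperbolic trapping}, Math. Res. Lett. \textbf{21} (2014), 1277--1304.

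\bibitem{HV} P.~Hintz and A.~Vasy, \emph{Semilinear wave equations on asymptotically de Sitter, Kerr-de Sitter and Minkowski spacetimes}, Anal. PDE \textbf{8} (2015), 1807--1890; arXiv:1306.4705. Numbering refers to the revision of April 2015.

\bibitem{HX} P.~Hintz and Y.~Xie, \emph{Quasinormal modes of small Schwarzschild-de Sitter black holes}, arXiv:2105.02347.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{On the spectrum of hyperbolic semigroups}, Comm. Partial Differential Equations \textbf{20} (1995), 901--937.

\bibitem{LY} A.~Lasota and J.~A.~Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{Ma} G.~Mavrogiannis, \emph{Quasilinear wave equations on Schwarzschild-de Sitter}, arXiv:2111.09495.

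\bibitem{Os} M.~Ostermann, \emph{Stable blowup for focusing semilinear wave equations in all dimensions}, arXiv:2304.08187.

\bibitem{Va10} A.~Vasy, \emph{The wave equation on asymptotically de Sitter-like spaces}, Adv. Math. \textbf{223} (2010), 49--97.

\bibitem{Va13} A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr-de Sitter spaces}, with an appendix by S.~Dyatlov, Invent. Math. \textbf{194} (2013), 381--513.

\bibitem{Wa} C.~M.~Warnick, \emph{On quasinormal modes of asymptotically anti-de Sitter black holes}, Comm. Math. Phys. \textbf{333} (2015), 959--1035.

\bibitem{WZ} J.~Wunsch and M.~Zworski, \emph{Resolvent estimates for normally hyperbolic trapped sets}, Ann. Henri Poincar\'e \textbf{12} (2011), 1349--1385.

\end{thebibliography}

\end{document}
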